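\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[bookmarks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\eN}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}

\title{A short derivation of the time-dependent Hartree equations for strongly interacting dense fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hoang, Mitrouskas and Pickl proved that the spatial density of $N$ densely packed fermions with an unscaled pair interaction follows the Hartree equations for times of order $N^{-2/3}$. We give a short, self-contained proof of their theorem that needs no gauge transformation, no counting weights and no Gr\"onwall argument. We follow a single particle and use two facts: its position distribution responds only to the force acting on it, and this force has no time to change. The proof also improves the rate from $N^{-1/24}$ to $N^{-1/6}$, gives polynomial dependence on time, and requires less of the initial data.
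\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{Introduction}

Hartree theory replaces the interaction among many fermions by the potential that their average density generates. Rigorous justifications of this replacement usually rely on a coupling constant that vanishes as the particle number grows. This is the case in the semiclassical regime \cite{EESY,BPS} and for extended systems with long-range interactions \cite{PP,BBPPT}.

Hoang, Mitrouskas and Pickl \cite{HMP} obtained a derivation with no small coupling constant, for dense and strongly interacting systems in the terminology of \cite{FRS}. Their proof passes to a gauged dynamics, truncates its generator, controls the number and the kinetic energy of excitations for the truncated dynamics, and then removes the truncation by a norm approximation. The purpose of this paper is to prove their theorem without these steps.

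The model is the following. On the space $L^2_a(\RR^{3N})$ of antisymmetric wave functions, consider
\begin{equation}\label{eq:S}
i\partial_t\Phi_t=\eN H\Phi_t,\qquad H=\sum_{j=1}^N(-\Delta_j)+\sum_{1\le i<j\le N}v(x_i-x_j),\qquad \eN=N^{-2/3}.
\end{equation}
The corresponding Hartree equations for orthonormal orbitals $\varphi_1^t,\dots,\varphi_N^t\in L^2(\RR^3)$ are
\begin{equation}\label{eq:H}
i\partial_t\varphi_k^t=\eN h(t)\varphi_k^t,\qquad h(t)=-\Delta+v*\rho_t,\qquad \rho_t=\sum_{k=1}^N|\varphi_k^t|^2 .
\end{equation}
Typical momenta are of order $N^{1/3}$. As explained in \cite{HMP}, for $t$ of order one the interaction changes them by an amount of the same order, while each particle travels a distance of order $N^{-1/3}$. Such a displacement matters for the density, which may vary on this scale. It hardly matters for the force, which varies on scales of order one. Our proof is a quantitative version of this observation.

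\subsection{Main result}

The following two assumptions are in force throughout.

\begin{ass}\label{ass1}
The potential $v\in C^2(\RR^3)$ is real and even, and $v$, $\nabla v$ and $\nabla^2v$ are bounded.
\end{ass}

\begin{ass}\label{ass2}
The orbitals $\varphi_1^0,\dots,\varphi_N^0\in H^1(\RR^3)$ are orthonormal, the wave function $\Phi_0\in L^2_a(\RR^{3N})\cap H^1(\RR^{3N})$ is normalized, and for some $K>0$,
\begin{equation*}
\frac{\eN}{N}\sum_{k=1}^N\|\nabla\varphi_k^0\|^2\le K^2,\qquad \eN\|\nabla_1\Phi_0\|^2\le K^2 .
\end{equation*}
\end{ass}

Since $v$ is bounded, the nonlinearity in \eqref{eq:H} is locally Lipschitz on $L^2(\RR^3)^N$. The norms of the orbitals are conserved, so \eqref{eq:H} has a unique global solution that is continuous in $L^2$.

For a one-particle operator $A$, we write $A_j$ for its action on the variable $x_j$. The reduced density matrix $\gamma^\Phi$ is defined by $\tr(A\gamma^\Phi)=\langle\Phi,A_1\Phi\rangle$. We set
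\begin{equation*}
p^t\coloneqq\sum_{k=1}^N|\varphi_k^t\rangle\langle\varphi_k^t|,\qquad p\coloneqq p^0,\qquad q\coloneqq 1-p,\qquad
\alpha\coloneqq\tr(\gamma^{\Phi_0}q)=\|q_1\Phi_0\|^2 .
\end{equation*}
Thus $\alpha\in[0,1]$ is the initial fraction of \emph{bad particles}, those outside the Hartree orbitals.

\begin{thm}\label{thm:main}
Let $\Phi_t$ and $\varphi_1^t,\dots,\varphi_N^t$ solve \eqref{eq:S} and \eqref{eq:H} under Assumptions~\ref{ass1} and~\ref{ass2}. There is a constant $C$, depending only on $K$, $\|\nabla v\|_\infty$ and $\|\nabla^2v\|_\infty$, such that for all $t\ge0$ and $N\ge2$,
\begin{equation}\label{eq:main}
\sup_{\|M\|=1}\Big|\tr(M\gamma^{\Phi_t})-\frac1N\tr(Mp^t)\Big|\le C(1+t)^5\big(\alpha^{1/4}+N^{-1/6}\big).
\end{equation}
Here $M$ ranges over the bounded multiplication operators on $L^2(\RR^3)$.
\end{thm}

The main theorem of \cite{HMP} is an immediate consequence.

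\begin{cor}[{\cite[Theorem 1.1]{HMP}}]\label{cor:HMP}
Let $v$ satisfy Assumption~\ref{ass1}. For each $N$, let $\varphi_1^0,\dots,\varphi_N^0$ be orthonormal and let $\Phi_0\in L^2_a(\RR^{3N})$ be normalized. Suppose that, for some $\delta_1>\frac56$ and $\delta_2>\frac13$, the quantities
\begin{equation*}
N^{-5/3}\sum_{k=1}^N\|\nabla\varphi_k^0\|^2,\quad N^{-7/3}\sum_{k=1}^N\|\Delta\varphi_k^0\|^2,\quad N^{\delta_1}\alpha,\quad
N^{\delta_2}\eN\Big|\tr(-\Delta\gamma^{\Phi_0})-\frac1N\tr(-\Delta p)\Big|
\end{equation*}
are bounded uniformly in $N$. Then there is a $C>0$ such that, for all $t\ge0$ and $N\ge2$, the left side of \eqref{eq:main} is at most
\begin{equation*}
\exp\big(Ce^{(1+t)^2}\big)\max\Big\{N^{\frac5{24}-\frac{\delta_1}4},\,N^{\frac1{12}-\frac{\delta_1}8},\,N^{\frac1{12}-\frac{\delta_2}4},\,N^{-\frac1{24}}\Big\}.
\end{equation*}
\end{cor}

\begin{proof}
The first and fourth bounds give Assumption~\ref{ass2} with $K$ independent of $N$. The third gives $\alpha^{1/4}\le CN^{-5/24}\le CN^{-1/6}$. The right side of \eqref{eq:main} is therefore at most $C(1+t)^5N^{-1/6}$, which implies the claim.
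\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*]
\item In \cite{HMP}, the potential is assumed to be real, radial and of class $C^2$. Boundedness of $v$ and its derivatives is understood there and is used in the proof; see the statement on the domain of $H$, Lemma~2.2 and Appendix~A of that paper. Assumption~\ref{ass1} makes this explicit. No decay of $v$ is required.
\item For convergence at fixed $t$, it suffices that $\alpha\to0$ with $K$ fixed. We need no bound on $\Delta\varphi_k^0$, and the two kinetic energies need not be close to each other.
\item Like \cite[Theorem 1.1]{HMP}, the result concerns multiplication operators only. We do not recover the intermediate results of \cite{HMP} on the gauged wave function, such as its norm approximation. Nor do we treat singular potentials, for which we refer to \cite{Hoang}.
\end{enumerate}
\end{remarks}

\subsection{Comparison with earlier work}

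Several ingredients of our proof have precedents. The gauge transformation of \cite{HMP} exploits that multiplication observables commute with the large potential, and that commuting this potential with the kinetic energy gains a small factor. We use the same two facts, but apply them to one particle only. The quantity $\alpha$ comes from the counting method of \cite{Pickl,PP}, and for $n=N$ our Lemma~\ref{lem:pauli} is the comparison between $\alpha$ and the trace norm from \cite{PP}. That the system looks static on large scales was also pointed out in \cite{PP}, for a related scaling.

Estimating the mean square difference between the true force and the mean force is standard in classical mean-field limits. It was brought to the quantum problem by Golse, Mouhot and Paul \cite{GMP}. Testing against observables evolved with the Hartree propagator, whose commutators with potentials are small, is close to the method of Golse and Paul \cite{GP}.

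Our contribution is to combine these ideas with the slow variation of the force. The law of large numbers is then needed only at $t=0$, and we never have to show that the Slater structure persists.

\section{Preparations}

From now on, $C$ denotes constants that depend only on $K$, $\|\nabla v\|_\infty$ and $\|\nabla^2v\|_\infty$. The left side of \eqref{eq:main} is at most $2$, so we may assume $N\ge3$. We write $C^1_b$ for the space of bounded $C^1$ functions with bounded gradient. Scalar products are antilinear in the first argument and include the dot product for vector-valued functions.

\subsection{Counting bad particles}

The exclusion principle enters only through the following lemma. We allow $n<N$ particles so that we can later hold two positions fixed.

\begin{lem}\label{lem:pauli}
Let $1\le n\le N$ and $\psi\in L^2_a(\RR^{3n})$, and let $A$ be bounded on $L^2(\RR^3)$. Then
\begin{equation*}
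\Big|\langle\psi,A_1\psi\rangle-\frac1N\tr(Ap)\|\psi\|^2\Big|\le\|A\|\Big(3\|\psi\|\,\|q_1\psi\|+2\,\frac{N-n}{n}\|\psi\|^2\Big).
\end{equation*}
\end{lem}

\begin{proof}
We may take $\|\psi\|=1$. For any unit vector $u$, the operator $\sum_{j=1}^n|u\rangle\langle u|_j$ is a projection on $L^2_a(\RR^{3n})$, so $\gamma^\psi\le1/n$. Hence $p/n-p\gamma^\psi p$ is nonnegative, and its trace norm equals its trace, which is $N/n-1+\|q_1\psi\|^2$. The trace norm of $p/n-p/N$ is $N/n-1$. Finally,
\begin{equation*}
\big|\langle\psi,A_1\psi\rangle-\tr(Ap\gamma^\psi p)\big|=\big|\langle\psi,A_1\psi\rangle-\langle p_1\psi,A_1p_1\psi\rangle\big|\le2\|A\|\,\|q_1\psi\|.
\end{equation*}
The claim follows from the triangle inequality and $\|q_1\psi\|^2\le\|q_1\psi\|$.
\end{proof}

\subsection{Tagged dynamics and force fluctuation}

We introduce the microscopic length and the rescaled momenta
\begin{equation*}
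\ell\coloneqq N^{-1/3},\qquad D_j\coloneqq-i\ell\nabla_j,\qquad\text{so that}\qquad D_j^2=-\eN\Delta_j,\qquad \eN\ell=N^{-1}.
\end{equation*}

\noindent\textit{Tagged dynamics.} Given the Hartree solution, let $U(t,s)$ be the unitary propagator of the linear equation $i\partial_t\varphi=\eN h(t)\varphi$. Then $p^t=U(t,0)\,p\,U(0,t)$. We call $U_1(t,s)$, which acts on the first variable of $L^2(\RR^{3N})$, the tagged dynamics. For the normalized Slater determinant $\sigma_0\coloneqq\varphi_1^0\wedge\dots\wedge\varphi_N^0$, the state $\sigma_t\coloneqq U_1(t,0)\sigma_0$ satisfies
\begin{equation}\label{eq:sigma}
\langle\sigma_t,A_1\sigma_t\rangle=\frac1N\tr(Ap^t)
\end{equation}
for every bounded one-particle operator $A$.\medskip

\noindent\textit{Force fluctuation.} Let $H'$ be the Hamiltonian of the particles $2,\dots,N$ alone. On $L^2(\RR^{3N})$ we have
\begin{equation}\label{eq:split}
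\eN H=\eN h_1(t)+\eN H'+W_t,\qquad W_t\coloneqq\eN\sum_{j=2}^Nv(x_1-x_j)-\eN(v*\rho_t)(x_1).
\end{equation}
Up to a sign, the rescaled difference between the true force and the mean force on the first particle is
\begin{equation*}
G_t\coloneqq\ell\nabla_1W_t=\frac1N\sum_{j=2}^N\nabla v(x_1-x_j)-\frac1N(\nabla v*\rho_t)(x_1).
\end{equation*}
Assumption~\ref{ass1} and $\|\rho_t\|_1=N$ give
\begin{equation}\label{eq:G}
\|G_t\|_\infty+\sum_{j=1}^N\|\nabla_jG_t\|_\infty\le C .
\end{equation}

\subsection{Strategy of the proof}

\textit{The obstacle.} Duhamel's formula, applied to \eqref{eq:split}, bounds the error in a one-particle observable in terms of $W_t$. This function can be as large as $N^{1/3}$, which is the difficulty identified in \cite{HMP}.\medskip

\noindent\textit{Replacing the potential by the force.} In fact only the commutator of $W_s$ with the evolved observable $U_1(s,t)M_1U_1(t,s)$ enters. Since $M_1$ commutes with $W_s$, this commutator is produced entirely by the kinetic energy of the first particle. A second differentiation in time therefore replaces $W_s$ by $G_s$, which is at most of order one. We do this in Section~\ref{sec:density}, first for smooth $M$ and then for general $M$ by mollification.\medskip

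\noindent\textit{Smallness of the force fluctuation.} At $t=0$, the fluctuation is small by a law of large numbers. By \eqref{eq:G}, it changes only by $O(\ell)$ when all particles move by $O(\ell)$, so it stays small. This is shown in Section~\ref{sec:force}.

\subsection{Estimates on the evolutions}

Both the microscopic and the tagged dynamics are given by an equation on $L^2(\RR^{3N})$ of the form
\begin{equation}\label{eq:lin}
i\partial_t\psi_t=\Big(\sum_{j=1}^nD_j^2+V_t\Big)\psi_t,\qquad \ell\|\nabla_jV_t\|_\infty\le\|\nabla v\|_\infty .
\end{equation}
In the first case $n=N$ and $V_t=\eN\sum_{i<j}v(x_i-x_j)$. In the second, $n=1$ and $V_t=\eN(v*\rho_t)(x_1)$. In both cases $t\mapsto V_t$ is continuous in $C_b^1$, so the Dyson series \cite[Section X.12]{RS} converges in $H^1$ as well as in $L^2$. Solutions with data in $H^1(\RR^{3N})$ are thus continuous in $H^1$ and continuously differentiable in $H^{-1}$, which justifies the computations below.

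\begin{lem}\label{lem:transport}
Let $\psi_t$ and $\chi_t$ be $H^1$ solutions of the same equation \eqref{eq:lin}, with $L^2$ norm at most one.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For $j\le n$, we have $\|D_j\psi_t\|\le\|D_j\psi_s\|+C|t-s|$.
\item For real $F\in C^1_b(\RR^{3N})$,
\begin{equation*}
\frac{d}{dt}\langle\chi_t,F\psi_t\rangle=\ell\sum_{j=1}^n\Big(\langle D_j\chi_t,(\nabla_jF)\psi_t\rangle+\langle(\nabla_jF)\chi_t,D_j\psi_t\rangle\Big).
\end{equation*}
\item For $F\in C^1_b(\RR^{3N};\RR^3)$ and $s\le t$,
\begin{equation*}
\big|\,\|F\psi_t\|-\|F\psi_s\|\,\big|\le2\ell\sum_{j=1}^n\|\nabla_jF\|_\infty\int_s^t\|D_j\psi_r\|\,dr .
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
The function $D_j\psi_t$ solves \eqref{eq:lin} with the additional source $-i\ell(\nabla_jV_t)\psi_t$, whose norm is at most $C$. Duhamel's formula gives (a).

In (b), the terms with $V_t$ cancel, and the derivative equals
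\begin{equation*}
i\sum_{j=1}^n\Big(\langle D_j\chi_t,D_jF\psi_t\rangle-\langle D_jF\chi_t,D_j\psi_t\rangle\Big).
\end{equation*}
It remains to insert $D_jF=FD_j-i\ell(\nabla_jF)$.

For (c), apply (b) to $|F|^2$ with $\chi_t=\psi_t$. This gives
\begin{equation*}
\Big|\frac{d}{dt}\|F\psi_t\|^2\Big|\le4\ell\,\|F\psi_t\|\sum_{j=1}^n\|\nabla_jF\|_\infty\|D_j\psi_t\|.
\end{equation*}
Divide by $2(\|F\psi_t\|^2+\eta)^{1/2}$, integrate, and let $\eta\downarrow0$.
\end{proof}

By Assumption~\ref{ass2}, the antisymmetry of $\Phi_0$ and part (a), we have
\begin{equation}\label{eq:kin}
\|D_j\Phi_t\|+\|D_1\sigma_t\|\le C(1+t)\qquad\text{for all }t\ge0\text{ and }1\le j\le N .
\end{equation}

\section{Fluctuations of the force}\label{sec:force}

In this section we show that the first particle feels nearly the mean force.

\begin{prop}\label{prop:force}
For all $t\ge0$, we have $\|G_t\Phi_t\|\le C(1+t)^2(\alpha^{1/4}+\ell)$.
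\end{prop}

We begin with the initial time.

\begin{lem}\label{lem:LLN}
We have $\|G_0\Phi_0\|^2\le C(\alpha^{1/2}+N^{-1})$.
\end{lem}

\begin{proof}
Set $g(x,y)\coloneqq\nabla v(x-y)-N^{-1}(\nabla v*\rho_0)(x)$. This function is bounded by $C$, and it satisfies $\int g(x,y)\rho_0(y)\,dy=0$ for every $x$. Moreover, $G_0$ differs from $N^{-1}\sum_{j=2}^Ng(x_1,x_j)$ by at most $C/N$. Expanding the square and using the symmetry of $|\Phi_0|^2$, we find
\begin{equation*}
\|G_0\Phi_0\|^2\le\frac CN+\big|\langle\Phi_0,g(x_1,x_2)\cdot g(x_1,x_3)\Phi_0\rangle\big| .
\end{equation*}
Fix $x_1$ and $x_2$. We apply Lemma~\ref{lem:pauli} with $n=N-2$, with $\psi=\Phi_0(x_1,x_2,\cdot)$, and with $A$ the multiplication by $y\mapsto g(x_1,x_2)\cdot g(x_1,y)$. Here $\|A\|\le C$ and $\tr(Ap)=0$. Integrating over $x_1,x_2$ and using the Cauchy--Schwarz inequality, we bound the last term by $C(\|q_3\Phi_0\|+N^{-1})=C(\alpha^{1/2}+N^{-1})$.
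\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:force}]
By \eqref{eq:sigma}, we have $N^{-1}(\nabla v*\rho_t)(x)=\langle\sigma_t,\nabla v(x-x_1)\sigma_t\rangle$ for fixed $x\in\RR^3$. Lemma~\ref{lem:transport}(b) and \eqref{eq:kin} bound the time derivative of this expression by $C\ell(1+t)$, uniformly in $x$. Hence
\begin{equation*}
\|G_t-G_0\|_\infty\le C\ell(1+t)^2 .
\end{equation*}
Next, Lemma~\ref{lem:transport}(c) for the microscopic dynamics, together with \eqref{eq:G} and \eqref{eq:kin}, gives
\begin{equation*}
\|G_0\Phi_t\|\le\|G_0\Phi_0\|+C\ell(1+t)^2 .
\end{equation*}
The claim follows from Lemma~\ref{lem:LLN} and $N^{-1/2}\le\ell$.
\end{proof}

\section{Approximation of the spatial density}\label{sec:density}

Throughout this section, we fix $t\ge0$ and write $T\coloneqq1+t$. We first treat differentiable observables.

\begin{prop}\label{prop:smooth}
For real $M\in C^1_b(\RR^3)$ with $\|M\|_\infty\le1$,
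\begin{equation*}
\Big|\tr(M\gamma^{\Phi_t})-\frac1N\tr(Mp^t)\Big|\le CT^5\big(\alpha^{1/4}+\ell+\ell^2\|\nabla M\|_\infty\big).
\end{equation*}
\end{prop}

The proof rests on the following estimate, in which the potential is traded for the force.

\begin{lem}\label{lem:key}
Let $M$ be as in Proposition~\ref{prop:smooth}, and set $B_s\coloneqq U_1(s,t)M_1U_1(t,s)$. For $0\le s\le t$,
\begin{equation*}
\big|\im\langle B_s\Phi_s,W_s\Phi_s\rangle\big|\le CT^2\|G_s\Phi_s\|+CT^4\big(\ell+\ell^2\|\nabla M\|_\infty\big).
\end{equation*}
\end{lem}

\begin{proof}
Fix $s$. For $r\in[s,t]$, consider the two solutions of the tagged dynamics
\begin{equation*}
\psi_r\coloneqq U_1(r,s)\Phi_s,\qquad\chi_r\coloneqq U_1(r,t)M_1\psi_t .
\end{equation*}
Both lie in $H^1$ and have $L^2$ norm at most one. By \eqref{eq:kin}, Lemma~\ref{lem:transport}(a) and the product rule,
\begin{equation}\label{eq:kin2}
\|D_1\psi_r\|\le CT,\qquad\|D_1\chi_r\|\le CT+\ell\|\nabla M\|_\infty .
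\end{equation}
Let $f(r)\coloneqq\langle\chi_r,W_s\psi_r\rangle$. Then $f(s)=\langle B_s\Phi_s,W_s\Phi_s\rangle$. On the other hand, $f(t)=\langle M_1\psi_t,W_s\psi_t\rangle$ is real, because $M_1$ and $W_s$ are multiplications by real functions. Thus
\begin{equation}\label{eq:f}
\big|\im\langle B_s\Phi_s,W_s\Phi_s\rangle\big|\le\int_s^t|f'(r)|\,dr .
\end{equation}
Lemma~\ref{lem:transport}(b) with $n=1$ and an integration by parts give
\begin{align*}
f'(r)&=\langle D_1\chi_r,G_s\psi_r\rangle+\langle G_s\chi_r,D_1\psi_r\rangle\\
&=2\langle G_s\chi_r,D_1\psi_r\rangle-i\ell\langle\chi_r,(\nabla_1\cdot G_s)\psi_r\rangle .
\end{align*}
By \eqref{eq:G} and \eqref{eq:kin2}, it follows that $|f'(r)|\le CT\|G_s\chi_r\|+C\ell$.

To bound $\|G_s\chi_r\|$, we apply Lemma~\ref{lem:transport}(c) with $F=G_s$, first to $\chi$ on $[r,t]$ and then to $\psi$ on $[s,t]$. Using \eqref{eq:G}, \eqref{eq:kin2} and the pointwise bound $|\chi_t|\le|\psi_t|$, we obtain
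\begin{align*}
\|G_s\chi_r\|&\le\|G_s\chi_t\|+C\ell T\big(T+\ell\|\nabla M\|_\infty\big),\\
\|G_s\chi_t\|&\le\|G_s\psi_t\|\le\|G_s\Phi_s\|+C\ell T^2 .
\end{align*}
Inserting these bounds into \eqref{eq:f} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $\mathcal U(t,s)\coloneqq U_1(t,s)e^{-i(t-s)\eN H'}$ be the propagator generated by the first two terms in \eqref{eq:split}. Since $W_s$ is bounded and norm continuous in $s$, the vector $\xi_s\coloneqq\mathcal U(t,s)\Phi_s$ satisfies $i\partial_s\xi_s=\mathcal U(t,s)W_s\Phi_s$. As $H'$ does not act on $x_1$, we have $\mathcal U(t,s)^*M_1\,\mathcal U(t,s)=B_s$. Differentiating $\langle\xi_s,M_1\xi_s\rangle=\langle\Phi_s,B_s\Phi_s\rangle$ therefore yields
\begin{equation*}
\tr(M\gamma^{\Phi_t})=\langle\Phi_0,B_0\Phi_0\rangle+2\int_0^t\im\langle B_s\Phi_s,W_s\Phi_s\rangle\,ds .
\end{equation*}
By Lemma~\ref{lem:pauli} with $n=N$ and $A=U(0,t)MU(t,0)$, the first term on the right differs from $N^{-1}\tr(Ap)=N^{-1}\tr(Mp^t)$ by at most $3\alpha^{1/2}\le3\alpha^{1/4}$. The integral is bounded by Lemma~\ref{lem:key} and Proposition~\ref{prop:force}.
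\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Splitting $M$ into its real and imaginary parts, we may assume that $M$ is real with $\|M\|_\infty\le1$. By \eqref{eq:sigma}, the difference of traces in \eqref{eq:main} equals $\int Mu$, where
\begin{equation*}
u(x_1)\coloneqq\int\big(|\Phi_t|^2-|\sigma_t|^2\big)\,dx_2\cdots dx_N .
\end{equation*}
As in the Hoffmann-Ostenhof inequality \cite{HO}, the kinetic energy controls the gradient of the density. Indeed, the Cauchy--Schwarz inequality and \eqref{eq:kin} give
\begin{equation*}
\|\nabla u\|_1\le2\|\nabla_1\Phi_t\|+2\|\nabla_1\sigma_t\|\le CT/\ell .
\end{equation*}
Fix a smooth, even probability density $\zeta$ supported in the unit ball. For $a>0$, set $\zeta_a\coloneqq a^{-3}\zeta(\cdot/a)$ and $\widetilde M\coloneqq\zeta_a*M$. Then $\|\widetilde M\|_\infty\le1$, $\|\nabla\widetilde M\|_\infty\le C/a$, and
\begin{equation*}
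\Big|\int(M-\widetilde M)u\Big|\le\|u-\zeta_a*u\|_1\le a\|\nabla u\|_1\le CTa/\ell .
\end{equation*}
Applying Proposition~\ref{prop:smooth} to $\widetilde M$, we arrive at
\begin{equation*}
\Big|\int Mu\Big|\le CT^5\Big(\alpha^{1/4}+\ell+\frac{\ell^2}a+\frac a\ell\Big).
\end{equation*}
With $a=\ell^{3/2}$, the last three terms are each at most $\ell^{1/2}=N^{-1/6}$. This proves \eqref{eq:main}.\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{BBPPT}
V.~Bach, S.~Breteaux, S.~Petrat, P.~Pickl, and T.~Tzaneteas, \emph{Kinetic energy estimates for the accuracy of the time-dependent Hartree--Fock approximation with Coulomb interaction}, J. Math. Pures Appl. \textbf{105} (2016), 1--30.

\bibitem{BPS}
N.~Benedikter, M.~Porta, and B.~Schlein, \emph{Mean-field evolution of fermionic systems}, Comm. Math. Phys. \textbf{331} (2014), 1087--1131.

\bibitem{EESY}
A.~Elgart, L.~Erd\H{o}s, B.~Schlein, and H.-T.~Yau, \emph{Nonlinear Hartree equation as the mean field limit of weakly coupled fermions}, J. Math. Pures Appl. \textbf{83} (2004), 1241--1273.

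\bibitem{FRS}
S.~Fournais, B.~Ruba, and J.~P.~Solovej, \emph{Ground state energy of dense gases of strongly interacting fermions}, arXiv:2402.08490 (2024).

\bibitem{GMP}
F.~Golse, C.~Mouhot, and T.~Paul, \emph{On the mean field and classical limits of quantum mechanics}, Comm. Math. Phys. \textbf{343} (2016), 165--205.

\bibitem{GP}
F.~Golse and T.~Paul, \emph{Empirical measures and quantum mechanics: applications to the mean-field limit}, Comm. Math. Phys. \textbf{369} (2019), 1021--1053.

\bibitem{Hoang}
D.~V.~Hoang, \emph{On the effective dynamics of interacting fermionic many-body systems}, Ph.D. thesis, Universit\"at T\"ubingen, 2025.

\bibitem{HMP}
D.~V.~Hoang, D.~Mitrouskas, and P.~Pickl, \emph{Derivation of the time-dependent Hartree equations for strongly interacting dense fermionic systems}, arXiv:2507.12390 (2025).

\bibitem{HO}
M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof, \emph{``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules}, Phys. Rev. A \textbf{16} (1977), 1782--1785.

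\bibitem{PP}
S.~Petrat and P.~Pickl, \emph{A new method and a new scaling for deriving fermionic mean-field dynamics}, Math. Phys. Anal. Geom. \textbf{19} (2016), Art.~3.

\bibitem{Pickl}
P.~Pickl, \emph{A simple derivation of mean field limits for quantum systems}, Lett. Math. Phys. \textbf{97} (2011), 151--164.

\bibitem{RS}
M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics II: Fourier analysis, self-adjointness}, Academic Press, New York, 1975.

\end{thebibliography}

\end{document}
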